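\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{\Large\bf Convergence of the deep 2BSDE method\\ for fully nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an a posteriori error bound for the deep 2BSDE method of Beck, E and Jentzen, with a Brownian forward process, for Isaacs equations whose diffusion may be controlled and degenerate. The only constraint is a bound on the output of the network that represents the Hessian. If $\cL$ is the loss and $h$ the time step, the distance from the computed value to the viscosity solution is controlled by a power of $\cL/\sqrt h+\sqrt h$. The threshold $\sqrt h$ is sharp: a loss of this order is compatible with an error of order one. The bound on the Hessian network cannot be dropped. For smooth solutions the optimal loss is $O(h)$, so trained networks converge at an algebraic rate. Under an additional H\"older constraint, they converge whenever the solution has a bounded H\"older continuous Hessian. The main step shows that the loss itself bounds a Sobolev norm of the learned Hessian. Interpolation and a controlled diffusion estimate then turn the mean-square loss into a pointwise error bound.
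\end{abstract}

\section{Introduction}

We consider terminal value problems
\begin{equation}\label{pde}
\partial_tv+H(t,x,v,Dv,D^2v)=0\quad\text{in }[0,T)\times\R^d,\qquad v(T,\cdot)=g,
\end{equation}
with a Hamiltonian of Isaacs type,
\[
H(t,x,y,p,M)=\inf_{a_1\in U_1}\sup_{a_2\in U_2}\Bigl\{\tfrac12\tr(\sigma\sigma^{\mathsf T}M)+b\cdot p+cy+f\Bigr\}.
\]
The coefficients $\sigma,b,c,f$ depend on $(t,x,a_1,a_2)$. Put $\varphi:=H-\frac12\tr M$. Let $W$ be a $d$-dimensional Brownian motion, and write $h=T/N$, $t_n=nh$, $X_n=x_0+W_{t_n}$ and $\Delta W_n=X_{n+1}-X_n$. The deep 2BSDE method \cite{BEJ} runs the recursion
\begin{equation}\label{scheme}
\begin{aligned}
Y_{n+1}&=Y_n-h\,\varphi\bigl(t_n,X_n,Y_n,Z_n,\Gamma_n(X_n)\bigr)+Z_n\cdot\Delta W_n,\\
Z_{n+1}&=Z_n+hA_n(X_n)+\Gamma_n(X_n)\Delta W_n .
\end{aligned}
\end{equation}
The deterministic initial values $Y_0,Z_0$ and the neural networks $A_n:\R^d\to\R^d$ and $\Gamma_n:\R^d\to\R^{d\times d}$ are trained to minimize
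\[
\cL:=\E|Y_N-g(X_N)|^2 .
\]
The number $Y_0$ is then returned as an approximation of $v(0,x_0)$.

The method extends the deep BSDE method \cite{EHJ} to equations that are nonlinear in the Hessian. For the latter method, Han and Long \cite{HL} bounded the squared error by $C(\cL+h)$. See also the earlier estimates of Bender and Steiner \cite{BS} and the extensions to more strongly coupled systems in \cite{RSZ,NHO}. These results concern first-order BSDEs, which contain no process $\Gamma$. For the second-order method \cite{BEJ}, and for the related scheme \cite{PWG}, the evidence has been numerical. To our knowledge, it has remained open whether a small loss in \eqref{scheme} certifies $Y_0$.

The underlying second-order BSDE was introduced by Cheridito, Soner, Touzi and Victoir \cite{CSTV}. They proved uniqueness of exact solutions under growth bounds on $A$ and $\Gamma$ and a continuity condition on $\Gamma$. Their argument gives no stability estimate, and uniqueness fails in a larger square-integrable class \cite{STZ}. The convergent probabilistic schemes of \cite{FTW,GZZ} are monotone, which restricts the choice of the forward process or the nonlinearity. Recent work treats other algorithms: residual minimization for monotone differences \cite{BET}, neural feedback controls \cite{BCSW}, and non-monotone schemes with a local comparison property \cite{BC}.

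Our starting point is the analysis by Nakano \cite{Nak} of kernel and physics-informed network methods. There, a Sobolev constraint on the candidate allows a mean-square residual to be upgraded by interpolation. The candidate is then regarded as an exact solution whose running cost is perturbed by its residual, and a tail estimate for controlled diffusions removes the far field. We use this mechanism for \eqref{scheme}.

Two difficulties arise. First, the method produces no candidate function. The variables $Y_n$ and $Z_n$ depend on the whole path, and nothing forces $\Gamma_n$ to be a Hessian. Second, no derivative of a network is constrained. We overcome both by observing that the conditional variance of $Z_n$ given $X_n$ is nondecreasing in $n$. Its increments dominate the second Hermite coefficient of $\E[Z_{n+1}\,|\,X_{n+1}]$. Hence the loss supplies the missing Sobolev bound, with squared radius of order $\cL/h$.

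The results are the following.
\begin{enumerate}
\item[(i)] \emph{A posteriori bound} (Section~\ref{s3}). If $|\Gamma_n|\le\lambda$, and $v$ is the viscosity solution, then
\[
|Y_0-v(0,x_0)|\le C\sqrt{\cL}+C\lambda\bigl(\cL/\sqrt h+\sqrt h\bigr)^{\gamma}
\]
with an explicit $\gamma>0$. No constraint is placed on $A_n$. If $\Gamma_n$ is also uniformly H\"older continuous, a power of $\cL+h$ suffices.
\item[(ii)] \emph{Convergence of trained networks} (Section~\ref{s4}). Approximate minimizers of the sampled loss converge at an algebraic rate if $D^2v$ is H\"older continuous with exponent greater than $1/2$. Under the H\"older constraint, any positive exponent is enough.
\item[(iii)] \emph{Sharpness} (Section~\ref{s5}). For a uniformly parabolic Bellman equation, the error can stay of order one while $\cL=O(\sqrt h)$. It can do so with an almost linear loss in $h$ if $\Gamma_n$ is unconstrained, or if $A_n$ receives $Z_n$ as an input.
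\end{enumerate}

Result (i) needs no convexity, nondegeneracy or regularity of $v$. Regularity is used only in (ii), to show that the loss can be made small. The forward process in \cite{BEJ} may be a general diffusion, whereas we treat Brownian motion; a constant invertible volatility reduces to this case by a linear change of variables. We do not analyze the optimizer. Our exponent is of order $1/d$, so we make no claim about the curse of dimensionality.

Section~\ref{s2} collects the estimates that concern only the equation. Sections~\ref{s3} and~\ref{s4} apply them to the scheme, and Section~\ref{s5} contains the examples.

\smallskip\noindent\emph{Notation.} We write $|\cdot|$ for Euclidean and Frobenius norms, $\|\cdot\|$ for the supremum norm, and $D$ for the spatial derivative. The heat semigroup is $P_sF(x)=\E F(x+W_s)$. After a translation we may assume that $x_0=0$.

\section{Setting and two preliminary estimates}\label{s2}

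\subsection{Assumptions and standard facts}

The following conditions are in force throughout.
\begin{enumerate}
\item[(A1)] $U_1,U_2$ are compact metric spaces, and $\sigma,b,c,f$ are continuous. There is $K\ge1$ such that each of them is bounded by $K$ and is $K$-Lipschitz in $(t,x)$, uniformly in $(a_1,a_2)$.
\item[(A2)] $g\in C_b^2(\R^d)$.
\end{enumerate}
Unless stated otherwise, $C$ depends only on $d,T,K$ and $\|g\|_{C^2}$. We set
\begin{equation}\label{gamma}
\Lambda:=K^2+1,\qquad \gamma:=\frac1{5d+2+24\Lambda}.
\end{equation}
The formula for $H$ makes sense for nonsymmetric $M$. Infima and suprema preserve common Lipschitz bounds, so
\begin{equation}\label{phi}
\begin{aligned}
|\varphi(t,x,y,p,M)|&\le C(1+|M|)+K(|y|+|p|),\\
|\varphi(t,x,y,p,M)-\varphi(t,x,y',p',M')|&\le K(|y-y'|+|p-p'|)+C|M-M'|,\\
|\varphi(t,x,y,p,M)-\varphi(t',x',y,p,M)|&\le C(1+|y|+|p|+|M|)(|t-t'|+|x-x'|).
\end{aligned}
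\end{equation}

Under (A1), and for any bounded Lipschitz $g$, problem \eqref{pde} has a unique bounded continuous viscosity solution. It is the upper value of a stochastic differential game:
\begin{equation}\label{game}
v(0,0)=\sup\,\inf\;\E\Bigl[\int_0^Te^{\int_0^tc\,ds}f\,dt+e^{\int_0^Tc\,ds}g(\xi_T)\Bigr],\qquad d\xi=b\,dt+\sigma\,dB,\quad\xi_0=0 .
\end{equation}
The supremum is over nonanticipative strategies of the second player, and the infimum is over progressively measurable controls of the first. These sets do not depend on the coefficients. See \cite{FS} for $c=0$ and \cite{BL} in general. To meet the global Lipschitz hypothesis of \cite{BL}, truncate $y$ in the term $cy$ above the a priori bound on the costs.

For bounded Borel $F$, $0<s\le s'$ and $0\le j\le4$,
\begin{equation}\label{heat}
\|D^jP_sF\|\le Cs^{-j/2}\|F\|,\qquad
\|D^j(P_{s'}-P_s)F\|\le Cs^{-j/2}\min\Bigl\{1,\frac{s'-s}s\Bigr\}\|F\| .
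\end{equation}
If $F:\R^d\to\R^d$ is square integrable for the law of $W_t$, the Cauchy--Schwarz inequality shows that $P_sF$ is finite and smooth for $0<s\le t$. Bessel's inequality for the Hermite polynomials of degrees one and two gives
\begin{equation}\label{bessel}
s|DP_sF(x)-M|^2+\frac{s^2}2|D^2P_sF(x)|^2\le\E|F(x+W_s)-p-MW_s|^2
\end{equation}
for all $p\in\R^d$ and $M\in\R^{d\times d}$. We also use the Gaussian Poincar\'e inequality
\[
\E|F(x+W_s)-P_sF(x)|^2\le s\,\E|DF(x+W_s)|^2 .
\]

\subsection{From $L^2$ bounds to bounds along diffusions}

For $\eps\in(0,1]$, let $\mathcal X_\eps$ be the class of It\^o processes $d\xi=\beta\,dt+\Sigma\,dB$, $\xi_0=0$, with $|\beta|\le K$ and $\eps I\le\Sigma\Sigma^{\mathsf T}\le\Lambda I$. For Borel $q\ge0$ put
\[
S_\eps(q):=\sup_{\xi\in\mathcal X_\eps}\E\int_0^Tq(t,\xi_t)\,dt .
\]
Krylov's estimate \cite{Kry} states that
\[
\E\int_0^T(\det\Sigma\Sigma^{\mathsf T})^{\frac1{d+1}}q(t,\xi_t)\,dt
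\le C(d)\Bigl(\E\!\int_0^T\!|\Sigma|^2dt+\Bigl(\E\!\int_0^T\!|\beta|\,dt\Bigr)^2\Bigr)^{\frac d{2d+2}}\|q\|_{L^{d+1}} .
\]
Consequently
\begin{equation}\label{krylov}
S_\eps(q)\le C\eps^{-d/(d+1)}\|q\|_{L^{d+1}((0,T)\times\R^d)} .
\end{equation}
The martingale part $\tilde\xi$ of $\xi$ satisfies $\E e^{\theta\cdot\tilde\xi_t}\le e^{\Lambda t|\theta|^2/2}$. Averaging over $\theta\sim N(0,I/(2\Lambda t))$ gives $\E e^{|\tilde\xi_t|^2/(4\Lambda t)}\le2^{d/2}$. Since the drift is bounded,
\begin{equation}\label{tail}
\E\exp\Bigl(\frac{|\xi_t|^2}{8\Lambda t}\Bigr)\le C,\qquad 0<t\le T .
\end{equation}

The next lemma plays the role of the $L^2$--H\"older interpolation in \cite{Nak}.

\begin{lem}[Interpolation]\label{interp}
Let $q\ge0$ satisfy $\sup_y\|q\|_{L^{4d+4}((0,T)\times B_1(y))}\le\lambda$. Put $\tau=\eps^{3/2}$ and
\[
I:=\int_{\{\tau\le t\le T-\tau\}}\int_{\R^d}q(t,x)^2e^{-|x|^2/t}\,dx\,dt .
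\]
Then
\[
S_\eps(q)\le C\lambda\sqrt\eps+C\bigl(\lambda^{d-1}\eps^{-(2d-1+12\Lambda)}I\bigr)^{1/(d+1)}.
\]
\end{lem}

\begin{proof}
Write $q\le\bar q+\eps q^2/\lambda$, where $\bar q:=\min\{q,\lambda/\eps\}$. By Cauchy--Schwarz, \eqref{krylov} and \eqref{tail},
\[
S_\eps(q^2)\le S_\eps(q^4e^{-|x|})^{1/2}S_\eps(e^{|x|})^{1/2}\le C\lambda^2\eps^{-1/2}.
\]
Thus the second summand contributes at most $C\lambda\sqrt\eps$.

Let $R^2=12\Lambda\log(1/\eps)$ and $Q=\{\tau\le t\le T-\tau,\ |x|\le R\sqrt t\}$. By \eqref{tail}, the part of $\bar q$ outside $Q$ contributes at most
\[
\frac\lambda\eps\bigl(2\tau+Ce^{-R^2/(8\Lambda)}\bigr)\le C\lambda\sqrt\eps .
\]
On $Q$ we have $e^{-|x|^2/t}\ge\eps^{12\Lambda}$. Hence $\int_Q\bar q^{\,d+1}\le(\lambda/\eps)^{d-1}\eps^{-12\Lambda}I$, and \eqref{krylov} gives the remaining term.
\end{proof}

\subsection{From the residual to the error}

The following estimate adapts the perturbation of the running cost in \cite{Nak}. We add a small viscosity so that the residual has to be small only in an integral sense. Compare the use of the Alexandrov--Bakelman--Pucci principle in \cite{GT}.

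\begin{thm}\label{stab}
Let $w$, $Dw$ and $D^2w$ be bounded and Lipschitz on $[0,T]\times\R^d$. Let $\eps\in(0,1]$ and
\[
r:=\partial_tw+H(t,x,w,Dw,D^2w)+\tfrac\eps2\Delta w .
\]
Then
\[
|v(0,0)-w(0,0)|\le C\bigl(\sqrt\eps+\|w(T,\cdot)-g\|+S_\eps(|r|)\bigr).
\]
\end{thm}

\begin{proof}
Suppose first that $\partial_tw$ is Lipschitz. Then $r$ is bounded and Lipschitz. The function $w$ is a bounded classical solution of the Isaacs equation with diffusion coefficient $(\sigma,\sqrt\eps I)$, running cost $f-r$ and terminal value $w(T,\cdot)$. So $w(0,0)$ has the representation \eqref{game} with these data. Represent $v(0,0)$ on the same space with the coefficient $(\sigma,0)$.

For a fixed pair of controls, denote the two states by $\xi^\eps\in\mathcal X_\eps$ and $\xi^0$. The It\^o isometry and Gronwall's lemma give $\sup_t\E|\xi^\eps_t-\xi^0_t|^2\le C\eps$. Since $c,f,g$ are bounded and Lipschitz, the two costs differ by at most the asserted bound. Taking the infimum and the supremum preserves this inequality.

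In general, extend $w$ constantly in time outside $[0,T]$ and mollify it in $t$. The mollified functions and their first two spatial derivatives converge uniformly. Their residuals $r_k$ are uniformly bounded and converge to $r$ almost everywhere. By \eqref{krylov} on large balls and \eqref{tail} outside them, $S_\eps(|r_k-r|)\to0$. The estimate therefore passes to the limit.
\end{proof}

\section{Error analysis of the scheme}\label{s3}

In this section $h\le1/(8K^2)$ and $\lambda\ge1$. The functions $A_n$ and $\Gamma_n$, $0\le n\le N-1$, are Borel, with $\E|A_n(X_n)|^2<\infty$. We always assume the first of the following constraints, and sometimes also the second, for an exponent $\alpha\in(0,1]$.
\begin{enumerate}
\item[(C1)] $\|\Gamma_n\|\le\lambda$ for all $n$.
\item[(C2)] $|\Gamma_n(x)-\Gamma_n(x')|\le\lambda|x-x'|^\alpha$ for all $n,x,x'$.
\end{enumerate}
Constraint (C1) is enforced by clipping the output layer.

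\subsection{A Markovian comparison sequence}

Keep the functions $\Gamma_n$ fixed. Set $u_N=g$, and define backward in $n$
\[
\zeta_n=DP_hu_{n+1},\qquad u_n=P_hu_{n+1}+h\Phi_n,\qquad
\Phi_n(x)=\varphi\bigl(t_n,x,u_n(x),\zeta_n(x),\Gamma_n(x)\bigr).
\]
Since $Kh<1$, the equation for $u_n$ has a unique bounded Borel solution. Iteration yields
\begin{equation}\label{duhamel}
u_n=P_{T-t_n}g+h\sum_{k=n}^{N-1}P_{t_k-t_n}\Phi_k,\qquad
\zeta_n=DP_{T-t_n}g+h\sum_{k=n+1}^{N-1}DP_{t_k-t_n}\Phi_k .
\end{equation}
Put $\rho_n:=\E|Z_n-\zeta_n(X_n)|^2$. Part (ii) below is the standard a posteriori argument for first-order BSDEs \cite{BS,HL}.

\begin{lem}\label{markov}
\begin{enumerate}
\item[\rm(i)] $\|u_n\|+\|\zeta_n\|+\|\Phi_n\|\le C\lambda$, and $|\zeta_n(x)-\zeta_n(x')|\le C\lambda|x-x'|^{1/2}$.
\item[\rm(ii)] $|Y_0-u_0(0)|^2+h\sum_{n=0}^{N-1}\rho_n\le C\cL$.
\end{enumerate}
\end{lem}

\begin{proof}
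(i) For $\mu>0$ let $B_\mu=\max_ne^{-\mu(T-t_n)}(\|u_n\|+\|\zeta_n\|)$. From \eqref{phi}, \eqref{heat} and \eqref{duhamel},
\[
B_\mu\le C\lambda+KhB_\mu+CB_\mu\int_0^\infty e^{-\mu s}s^{-1/2}\,ds .
\]
A large fixed $\mu$ gives the uniform bounds. By \eqref{heat},
\[
|DP_sF(x)-DP_sF(x')|\le Cs^{-3/4}\|F\|\,|x-x'|^{1/2}.
\]
As $s^{-3/4}$ is integrable and $Dg$ is bounded and Lipschitz, \eqref{duhamel} gives the H\"older bound.

(ii) Gaussian integration by parts gives
\[
u_{n+1}(X_{n+1})=P_hu_{n+1}(X_n)+\zeta_n(X_n)\cdot\Delta W_n+\eta_n,
\]
where $\eta_n$ is orthogonal to $1$ and to $\Delta W_n$, conditionally on the path up to $t_n$. Hence $e_n:=Y_n-u_n(X_n)$ satisfies
\[
e_{n+1}=(e_n-h\psi_n)+(Z_n-\zeta_n(X_n))\cdot\Delta W_n-\eta_n,\qquad
|\psi_n|\le K\bigl(|e_n|+|Z_n-\zeta_n(X_n)|\bigr).
\]
The three terms are orthogonal. By Young's inequality,
\[
\E e_{n+1}^2\ge\E e_n^2-2h\,\E|e_n\psi_n|+h\rho_n\ge(1-4K^2h)\,\E e_n^2+\frac h2\rho_n .
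\]
Iterate this inequality and use $\E e_N^2=\cL$.
\end{proof}

\subsection{The Sobolev bound supplied by the loss}

Define $z_n$ by $z_n(X_n)=\E[Z_n\,|\,X_n]$. For $1\le n\le N-2$ set
\[
\widetilde\Gamma_n:=DP_hz_{n+1},\qquad
\kappa_n:=\E|\Gamma_n(X_n)-\widetilde\Gamma_n(X_n)|^2+\frac h2\,\E|D\widetilde\Gamma_n(X_n)|^2 .
\]
The next lemma is the central step. It shows that $\Gamma_n$ is close to the derivative of a vector field that is close to $\zeta_{n+1}$. It also bounds one further derivative of that field.

\begin{lem}\label{sobolev}
We have $\E|z_n(X_n)-\zeta_n(X_n)|^2\le\rho_n$ and
\begin{equation}\label{key}
h\sum_{n=1}^{N-2}(T-t_{n+1})\,\kappa_n\le C\cL .
\end{equation}
\end{lem}

\begin{proof}
Let $V_n=\E|Z_n-z_n(X_n)|^2$. By orthogonality, $\rho_n=V_n+\E|z_n(X_n)-\zeta_n(X_n)|^2$, which proves the first claim. The recursion \eqref{scheme} gives
\[
Z_{n+1}-z_{n+1}(X_{n+1})=\bigl(Z_n-z_n(X_n)\bigr)-E_n,
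\]
where
\[
E_n:=z_{n+1}(X_n+\Delta W_n)-z_n(X_n)-hA_n(X_n)-\Gamma_n(X_n)\Delta W_n .
\]
The variable $E_n$ is a function of $(X_n,\Delta W_n)$. Since $\Delta W_n$ is independent of $(X_n,Z_n)$, we have $\E[Z_n-z_n(X_n)\,|\,X_n,\Delta W_n]=0$. Therefore
\[
V_{n+1}=V_n+\E|E_n|^2,\qquad V_0=0 .
\]
Applying \eqref{bessel} conditionally on $X_n$ gives $\E|E_n|^2\ge h\kappa_n$. By Lemma~\ref{markov}(ii),
\[
\sum_{n=0}^{N-2}(T-t_{n+1})\,\E|E_n|^2=h\sum_{n=0}^{N-1}V_n\le h\sum_{n=0}^{N-1}\rho_n\le C\cL .\qedhere
\]
\end{proof}

Fix an integer $m$ such that $\delta:=mh\in[\sqrt h,1]$. For $m\le n\le N-2$, the oscillation of $\Gamma_n$ at the spatial scale $\sqrt\delta$ is measured by the expected conditional variance
\[
\omega_n:=\E|\Gamma_n(X_n)-P_\delta\Gamma_n(X_{n-m})|^2 .
\]
Split $\Gamma_n=(\Gamma_n-\widetilde\Gamma_n)+\widetilde\Gamma_n$ and apply the Poincar\'e inequality to the second part. This gives
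\begin{equation}\label{osc1}
\omega_n\le2\,\E|\Gamma_n-\widetilde\Gamma_n|^2(X_n)+2\delta\,\E|D\widetilde\Gamma_n(X_n)|^2\le\frac{4\delta}h\,\kappa_n .
\end{equation}
Under (C2) we also have
\begin{equation}\label{osc2}
\omega_n\le\E|\Gamma_n(X_n)-\Gamma_n(X_{n-m})|^2\le C\lambda^2\delta^\alpha .
\end{equation}

\subsection{A smooth candidate and its residual}

Let $\Phi(s)=\Phi_n$ for $s\in[t_n,t_{n+1})$, and define
\begin{equation}\label{w}
w(t,\cdot):=P_{T-t+\delta}\,g+\int_t^TP_{s-t+\delta}\,\Phi(s)\,ds .
\end{equation}
Then $\partial_tw+\frac12\Delta w=-P_\delta\Phi(t)$ for almost every $t$, and $\|w(T,\cdot)-g\|\le C\sqrt\delta$. Because $\delta>0$, the spatial derivatives of $w$ up to order four are bounded. Thus Theorem~\ref{stab} applies to $w$.

\begin{lem}\label{cand}
Let $t\in[t_n,t_{n+1})$. Then
\begin{enumerate}
\item[\rm(i)] $\|w(t,\cdot)-u_n\|+\|Dw(t,\cdot)-\zeta_n\|\le C\lambda\delta^{1/4}$;
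\item[\rm(ii)] $\|D^2w(t,\cdot)-DP_{\delta+h}\zeta_{n+1}\|\le C\lambda\delta$, provided $n\le N-2$.
\end{enumerate}
Moreover, $\sup_y\|D^2w\|_{L^{4d+4}((0,T)\times B_1(y))}\le C\lambda$.
\end{lem}

\begin{proof}
(i) We compare \eqref{w} with \eqref{duhamel} term by term, for derivatives of order $j\in\{0,1\}$. If $k>n$ and $s\in[t_k,t_{k+1})$, then $s-t+\delta$ exceeds $t_{k-n}$ by a number in $[0,2\delta]$. By \eqref{heat}, these terms contribute at most
\[
C\lambda h\sum_{k>n}t_{k-n}^{-j/2}(\delta/t_{k-n})^{1/4}\le C\lambda\delta^{1/4}.
\]
The terms with $k=n$ are at most $C\lambda h/\sqrt\delta\le C\lambda\sqrt\delta$. Those containing $g$ differ by at most $C\sqrt\delta$.

(ii) By \eqref{duhamel},
\[
DP_{\delta+h}\zeta_{n+1}=D^2P_{T-t_n+\delta}\,g+h\sum_{k\ge n+2}D^2P_{t_k-t_n+\delta}\Phi_k .
\]
For $k\ge n+2$, the semigroup times here and in \eqref{w} differ by at most $h$, and both are at least $t_{k-n-1}+\delta$. The contribution of these terms is at most
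\[
C\lambda h\sum_{i\ge1}\frac h{(t_i+\delta)^2}\le\frac{C\lambda h}\delta .
\]
The integral over $[t,t_{n+2}]$ in \eqref{w} and the terms containing $g$ obey the same bound. Finally, $h/\delta\le\delta$.

For the last assertion, write $w=P_{T-t+\delta}g+P_\delta w^0$. The function $w^0$ has zero terminal value and solves $\partial_tw^0+\frac12\Delta w^0=-\Phi$, with $\|w^0\|+\|\Phi\|\le C\lambda$. Extend both by zero for $t>T$. The interior $L^p$ estimate for the heat equation \cite[Chapter~IV]{LSU} gives the bound for $D^2w^0$. Minkowski's inequality shows that $P_\delta$ preserves it.
\end{proof}

For $t\in[t_n,t_{n+1})$ define
\[
q(t,x):=\E|\Gamma_n(x+W_\delta)-D^2w(t,x)| .
\]

\begin{lem}[Residual]\label{resid}
The residual $r$ of $w$ in Theorem~\ref{stab} satisfies
\begin{equation}\label{res1}
|r|\le C\lambda(\delta^{1/4}+\eps)+Cq\quad\text{a.e.}
\end{equation}
For $m\le n\le N-2$ and $t\in[t_n,t_{n+1})$,
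\begin{equation}\label{res2}
\E\,q(t,X_{n-m})^2\le C\bigl(\omega_n+\kappa_n+\rho_{n+1}/\delta+\lambda^2\delta^2\bigr).
\end{equation}
\end{lem}

\begin{proof}
The equation for $w$ gives
\[
r=\E\bigl[\varphi(t,x,w,Dw,D^2w)-\Phi_n(x+W_\delta)\bigr]+\tfrac\eps2\Delta w ,
\]
with $w$ and its derivatives evaluated at $(t,x)$. First replace $D^2w$ inside $\varphi$ by $\Gamma_n(x+W_\delta)$, at a cost $Cq$. The remaining arguments can then be changed using \eqref{phi}, (C1), Lemma~\ref{markov}(i) and Lemma~\ref{cand}(i). Here we use that $u_n-h\Phi_n$ has gradient $\zeta_n$, so that $|u_n(x)-u_n(x')|\le C\lambda(h+|x-x'|)$. These changes cost
\[
C\lambda\,\E\bigl(\delta^{1/4}+|W_\delta|+|W_\delta|^{1/2}\bigr)\le C\lambda\delta^{1/4}.
\]
Since $|D^2w|\le\lambda+q$, we obtain \eqref{res1}.

By Jensen's inequality, the left side of \eqref{res2} is at most $\E|\Gamma_n(X_n)-D^2w(t,X_{n-m})|^2$. Using $P_\delta\widetilde\Gamma_n=DP_{\delta+h}z_{n+1}$, write this difference as the sum of
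\[
\Gamma_n(X_n)-P_\delta\Gamma_n(X_{n-m})
\]
and the three functions
\[
P_\delta(\Gamma_n-\widetilde\Gamma_n),\qquad DP_{\delta+h}(z_{n+1}-\zeta_{n+1}),\qquad DP_{\delta+h}\zeta_{n+1}-D^2w(t,\cdot),
\]
evaluated at $X_{n-m}$. The four mean squares are at most $\omega_n$, $\kappa_n$, $\rho_{n+1}/\delta$ and $C\lambda^2\delta^2$. The second bound is Jensen's inequality. The third follows from \eqref{bessel} with $p=0$, $M=0$, and Lemma~\ref{sobolev}. The fourth is Lemma~\ref{cand}(ii).
\end{proof}

\subsection{Quantitative error bound}

We can now prove the main result.

\begin{thm}\label{main}
Assume {\rm(A1)}, {\rm(A2)} and $h\le1/(8K^2)$. Let $v$ be the bounded continuous viscosity solution of \eqref{pde}, and let $\gamma$ be as in \eqref{gamma}. For all $Y_0,Z_0,A_n,\Gamma_n$ as above,
\begin{equation}\label{bound}
|Y_0-v(0,x_0)|\le C\sqrt{\cL}+C\lambda\,\cE^\gamma ,
\end{equation}
where one may take
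\begin{enumerate}
\item[\rm(i)] $\cE=\cL/\sqrt h+\sqrt h$ under {\rm(C1)};
\item[\rm(ii)] $\cE=(\cL+h)^{\alpha/2}$ under {\rm(C1)} and {\rm(C2)}.
\end{enumerate}
The constant $C$ depends only on $d,T,K$ and $\|g\|_{C^2}$.
\end{thm}

\begin{proof}
Step 1. Lemma~\ref{markov} and the boundedness of $v$ give $|Y_0-v(0,0)|\le C\sqrt\cL+C\lambda$. We may therefore assume that $\cE$ is below a small constant. Let $\delta$ be the least multiple of $h$ that is at least $\sqrt h$ in case (i), and at least $\sqrt{\cL+h}$ in case (ii). In both cases
\[
\sqrt h\le\delta\le2\cE,\qquad \cL/\delta\le\cE .
\]
Put $\eps=\cE^{2\gamma}$ and $\tau=\eps^{3/2}$. Since $3\gamma<1$ and $\cE$ is small, $\tau\ge4\delta$.

Step 2. Suppose that $t\in[\tau,T-\tau]\cap[t_n,t_{n+1})$. Then $t_{n-m}\ge t-2\delta\ge t/2$ and $T-t_{n+1}\ge\tau/2$. In particular $m<n\le N-2$, and the density of $X_{n-m}$ is at least $(2\pi T)^{-d/2}e^{-|x|^2/t}$. Let $\sum'$ denote summation over the indices $n$ that occur in this way. By \eqref{key},
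\[
h\sum\nolimits'\kappa_n\le C\cL/\tau .
\]
In case (i), \eqref{osc1} gives $h\sum'\omega_n\le C\cL/(\tau\sqrt h)$. In case (ii), \eqref{osc2} gives $h\sum'\omega_n\le C\lambda^2\cE$. Hence \eqref{res2} and Lemma~\ref{markov}(ii) show that the integral in Lemma~\ref{interp} satisfies
\[
I\le C\Bigl(h\sum\nolimits'\omega_n+\frac\cL\tau+\frac\cL\delta+\lambda^2\delta^2\Bigr)\le C\lambda^2\eps^{-3/2}\cE .
\]

Step 3. Since $q\le\lambda+|D^2w|$, Lemma~\ref{cand} allows us to apply Lemma~\ref{interp} with $C\lambda$ in place of $\lambda$. As $\cE=\eps^{5d/2+1+12\Lambda}$,
\[
S_\eps(q)\le C\lambda\sqrt\eps+C\lambda\bigl(\eps^{-(2d+1/2+12\Lambda)}\cE\bigr)^{1/(d+1)}\le C\lambda\sqrt\eps .
\]

Step 4. Theorem~\ref{stab} and \eqref{res1} now give
\[
|v(0,0)-w(0,0)|\le C\lambda(\sqrt\eps+\delta^{1/4}).
\]
By Lemmas~\ref{markov}(ii) and~\ref{cand}(i), $|Y_0-w(0,0)|\le C\sqrt\cL+C\lambda\delta^{1/4}$. Finally, $\sqrt\eps=\cE^\gamma$ and $\delta^{1/4}\le C\cE^\gamma$.
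\end{proof}

\begin{rem}
Estimate \eqref{bound} holds for every parameter value that satisfies the constraints, however it was obtained. No relation between $\sigma$ and the volatility of the forward process is required. We do not claim that $\gamma$ is optimal.
\end{rem}

\section{Application to neural networks}\label{s4}

\subsection{Network class and training problem}

For $S\in\mathbb N$, consider ReLU networks $A_n,\Gamma_n$ whose depth, width, weights and biases are bounded by $S$, together with initial values $|Y_0|,|Z_0|\le S$. Let $\Theta_S$ be the set of these parameters for which the chosen constraints, (C1) or (C1)--(C2), hold. It is a finite union of compact sets. Given $J$ independent Brownian paths, the training problem is to minimize
\[
\widehat\cL(\theta):=\frac1J\sum_{j=1}^J\bigl|Y_N^{\theta,j}-g(X_N^j)\bigr|^2,\qquad\theta\in\Theta_S .
\]
To show that the minimum is small, we use the following hypothesis.
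\begin{enumerate}
\item[(R$_\alpha$)] $v\in C^{1,2}([0,T]\times\R^d)$, and $Dv,D^2v$ are bounded, $\alpha$-H\"older in $x$ and $\alpha/2$-H\"older in $t$, uniformly.
\end{enumerate}
For uniformly parabolic Bellman equations with $g\in C_b^3$, this holds for some $\alpha>0$ by the Evans--Krylov theory \cite{KryB,Wang}. Constants in this section may also depend on the bounds in (R$_\alpha$).

\subsection{Attainable loss}

\begin{prop}\label{attain}
Assume {\rm(R$_\alpha$)}. There are $C$ and $\lambda_0$, independent of $h$, such that for every $\lambda\ge\lambda_0$ and $h\le1$,
\[
\inf_{\theta\in\Theta_S}\cL(\theta)\le Ch^\alpha
\]
for all sufficiently large $S$. This holds even if both {\rm(C1)} and {\rm(C2)} are imposed.
\end{prop}

\begin{proof}
Step 1. Put $p_n=Dv(t_n,\cdot)$, and choose
\[
Y_0=v(0,0),\qquad Z_0=p_0(0),\qquad\Gamma_n=D^2v(t_n,\cdot),\qquad A_n=(P_hp_{n+1}-p_n)/h .
\]
Then $p_n(X_n)-Z_n$ is a martingale. Its increment is obtained by conditionally centering
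\[
p_{n+1}(X_{n+1})-p_{n+1}(X_n)-\Gamma_n(X_n)\Delta W_n=O\bigl(|\Delta W_n|(|\Delta W_n|^\alpha+h^{\alpha/2})\bigr).
\]
Thus $\E|Z_n-p_n(X_n)|^2\le Ch^\alpha$.

By It\^o's formula, $dv(t,W_t)=-\varphi(t,W_t,v,Dv,D^2v)\,dt+Dv\cdot dW_t$. Subtract this from \eqref{scheme}. The function $v$ is Lipschitz, since the equation bounds $\partial_tv$. So \eqref{phi}, (R$_\alpha$) and the It\^o isometry give
\[
\E|Y_n-v(t_n,X_n)|^2\le Ch^\alpha+Ch\sum_{k<n}\E|Y_k-v(t_k,X_k)|^2 .
\]
Gronwall's lemma yields $\cL\le Ch^\alpha$.

Step 2. Multiply $A_n$ and $\Gamma_n$ by a Lipschitz cutoff of a large ball, and interpolate linearly on a fine regular simplicial mesh. This increases the $C^\alpha$ norm of $\Gamma_n$ by at most a factor depending on $d$. The resulting functions are continuous and piecewise affine with finitely many pieces, so they are ReLU networks \cite{ABMM}. They converge to $A_n,\Gamma_n$ boundedly and pointwise as the ball grows and the mesh is refined. For fixed $N$, \eqref{phi} shows that $\cL$ is continuous under $L^2$ convergence of $A_n(X_n)$ and $\Gamma_n(X_n)$. This proves the claim.
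\end{proof}

\subsection{Convergence}

\begin{thm}\label{conv}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(R$_\alpha$)}, and let $\lambda\ge\max\{1,\lambda_0\}$. Consider either of the following cases:
\begin{enumerate}
\item[\rm(i)] $\alpha>1/2$, only {\rm(C1)} is imposed, and $\beta=\gamma(\alpha-\frac12)$;
\item[\rm(ii)] $\alpha\in(0,1]$, both {\rm(C1)} and {\rm(C2)} are imposed, and $\beta=\gamma\alpha^2/2$.
\end{enumerate}
For every $h=T/N\le1/(8K^2)$, every sufficiently large $S$, and then every sufficiently large $J$, the following holds with probability at least $1-h$. Each $\hat\theta\in\Theta_S$ with $\widehat\cL(\hat\theta)\le\inf_{\Theta_S}\widehat\cL+h$ satisfies
\[
|Y_0^{\hat\theta}-v(0,x_0)|\le C\lambda h^\beta ,
\]
where $C$ is independent of $h$, $S$ and $J$.
\end{thm}

\begin{proof}
For fixed $N$ and $S$, the variable $|Y_N^\theta-g(X_N)|^2$ is continuous in $\theta$. It is dominated on $\Theta_S$ by a polynomial in the $|\Delta W_n|$. The uniform law of large numbers \cite{Jen} therefore gives $\sup_{\Theta_S}|\widehat\cL-\cL|\le h$ with probability at least $1-h$ when $J$ is large. On this event, Proposition~\ref{attain} shows that
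\[
\cL(\hat\theta)\le\inf_{\Theta_S}\cL+3h\le Ch^\alpha .
\]
Apply the corresponding case of Theorem~\ref{main}.
\end{proof}

\section{Sharpness of the hypotheses}\label{s5}

Take $d=1$, $T=1$, $x_0=0$ and
\begin{equation}\label{example}
\partial_tv+\sup_{1\le\sigma^2\le3}\tfrac12\sigma^2\partial_{xx}v=0,\qquad v(1,\cdot)=0 .
\end{equation}
Here $v\equiv0$ and $\varphi(M)=M^+$. The examples extend to every dimension by using only the first coordinate. The third one uses fast mean reversion, which is the mechanism behind the density lemma of Bank and Baum \cite{BB}.

\begin{prop}\label{sharp}
For \eqref{example} and $h\le1/3$, the following hold.
\begin{enumerate}
\item[\rm(i)] For each $a\in(0,1]$ there are controls with $\|\Gamma_n\|\le a$, $\cL\le Ca^2\sqrt h$ and $Y_0\ge a/(2\pi)$.
\item[\rm(ii)] Without {\rm(C1)}, there are controls with $\cL\le Ch\log^3(1/h)$ and $Y_0=1$.
\item[\rm(iii)] If $A_n$ may also depend on $Z_n$, there are controls with $\Gamma_n\equiv1$, $\cL\le h$ and $Y_0=1$.
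\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $k=h^{-1/4}$, $\vartheta=e^{-k^2h/2}\ge1/2$ and $z(x)=ak^{-1}\sin kx$, so that $P_hz=\vartheta z$. Choose
\[
\Gamma_n=\vartheta z',\qquad A_n=(\vartheta-1)z/h,\qquad Z_0=0,\qquad Y_0=a\vartheta/\pi .
\]
Then $z(X_n)-Z_n$ is a martingale. Its increment is the error of the best conditional approximation of $z(X_{n+1})$ by an affine function of $\Delta W_n$. By Taylor's formula, the increment has variance at most $Ca^2k^2h^2$. Hence $\E Z_n^2\le Ca^2(k^{-2}+k^2h)$.

With $\psi=\cos^+-1/\pi$ we have
\[
Y_N=-a\vartheta h\sum_n\psi(kX_n)+\sum_nZ_n\Delta W_n .
\]
The function $\psi$ has mean zero and an absolutely convergent Fourier series. Therefore
\[
|\E\,\psi(kX_n)\psi(kX_{n+j})|\le Ce^{-k^2jh/2},\qquad j\ge0 .
\]
Summing over $n$ and $j$ gives $\cL\le Ca^2(h+k^{-2}+k^2h)\le Ca^2\sqrt h$.

(ii) Let $k^2=\log(1/h)$ and $F_n(x)=\exp(kx-3k^2t_n/2)$. Choose
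\[
\Gamma_n=k^2F_n,\qquad A_n=-k^3F_n,\qquad Z_0=k,\qquad Y_0=1 .
\]
Write $G_n=F_n(X_n)$. Then $\E G_n^2=e^{-k^2t_n}$, and
\[
G_{n+1}=G_n(1-k^2h+k\Delta W_n+\eta_n),
\]
where $\eta_n$ depends only on $\Delta W_n$. Since $k^2h\le1$, Taylor's formula gives $|\E\eta_n|+\E\eta_n^2\le Ck^4h^2$. Thus $R_n=\sum_{j<n}G_j\eta_j$ satisfies $\E R_n^2\le C(k^4h+k^8h^2)\le Ck^4h$. The recursion gives
\[
Z_n=k(G_n-R_n),\qquad Y_N=G_N-R_N-k\sum_nR_n\Delta W_n .
\]
Hence $\cL\le C(h+k^6h)\le Ch\log^3(1/h)$.

(iii) Take $\Gamma_n\equiv1$, $A_n=-Z_n/h$, $Z_0=0$ and $Y_0=1$. Then $Z_{n+1}=\Delta W_n$ and $Y_N=\sum_{n=1}^{N-1}\Delta W_{n-1}\Delta W_n$. So $\cL=(N-1)h^2\le h$.
\end{proof}

The controls in (i) and (ii) can be replaced by ReLU networks, by truncation and interpolation as in Proposition~\ref{attain}. Thus convergence of the loss to zero does not imply convergence of the method, even when the Hessian networks are uniformly bounded. For such networks, the condition $\cL=o(\sqrt h)$ does imply convergence by Theorem~\ref{main}, and it cannot be weakened to $\cL=O(\sqrt h)$.

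\end{document}
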